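\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[Vanishing for globally $F$-regular varieties]
{Kawamata--Viehweg vanishing for globally $F$-regular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\trdeg}{\operatorname{tr.deg}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wK}{\widetilde{K}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
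\newtheorem{nothing}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
We prove the Kawamata--Viehweg vanishing theorem for every klt pair $(X,B)$ whose underlying variety $X$ is globally $F$-regular, in all dimensions and all positive characteristics. No Frobenius splitting condition is imposed on $B$. This extends Tanaka's theorem for toric varieties and answers his question. We also treat divisors that are not big and pairs that are not klt.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In positive characteristic, Kawamata--Viehweg vanishing fails even for Fano varieties \cite{Tot19}, \cite{Ber21}. The usual remedy is a Frobenius splitting: the vanishing holds for $(X,B)$ if the \emph{pair} $(X,B)$ is globally $F$-regular (\cite[Theorem 6.8]{SS10}, \cite[Proposition 3.2]{Tan}). This hypothesis is far stronger than being klt. For projective $X$ it forces $-(K_X+B)$ to be big, so it excludes many klt boundaries already on a projective space.

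For toric varieties, the case of torus invariant boundaries is treated in \cite{Mus02} and \cite{Fuj07}. Arbitrary klt boundaries were handled by Wang--Xie \cite{WX} in dimension two and by Tanaka \cite[Theorem 1.1]{Tan} in every dimension. Tanaka also settled the case of globally $F$-regular surfaces \cite[Theorem 1.2]{Tan}, and he left open whether his toric theorem extends to all globally $F$-regular varieties \cite[Remark 1.3(1)]{Tan}. We show that it does.

\begin{thm}[Corollary \ref{c-main}]\label{t-intro1}
Let $k$ be a field of characteristic $p>0$, and let $\alpha\colon X\to S$ be a projective morphism from a normal variety to a scheme of finite type over $k$. Suppose that $X$ is globally $F$-regular over $S$. Let $(X,B)$ be a klt pair, where $B$ is an effective $\R$-divisor, and let $D$ be a $\Q$-Cartier $\Z$-divisor such that $D-(K_X+B)$ is $\alpha$-nef and $\alpha$-big. Then
\[
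R^i\alpha_*\MO_X(D)=0\qquad\text{for all } i>0.
\]
\end{thm}

Besides toric varieties, this covers Schubert varieties \cite{LRPT06} and projective equivariant embeddings of reductive groups \cite{BT06}, for instance. It is a special case of the next theorem, which assumes no bigness and allows a non-klt locus.

\begin{thm}[Theorem \ref{t-main}]\label{t-intro2}
Let $\alpha\colon X\to S$ be as in Theorem \ref{t-intro1}. Let $B$ be an effective $\R$-divisor with $K_X+B$ $\R$-Cartier, and let $D$ be a $\Q$-Cartier $\Z$-divisor such that $D-(K_X+B)$ is $\alpha$-nef. Let $n$ be the dimension of the generic fibre of $X\to\alpha(X)$, and let $\kappa$ be the Iitaka dimension of $D-K_X$ on this fibre. Then $\kappa\geq 0$, and the following hold.
\begin{enumerate}
\item If $(X,B)$ is klt, then $R^i\alpha_*\MO_X(D)=0$ for all $i\neq n-\kappa$.
\item If $(X,B)$ is klt outside a closed subset whose fibres over $S$ have dimension at most $\delta$, then $R^i\alpha_*\MO_X(D)=0$ for all $i>\delta$ with $i\neq n-\kappa$.
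\end{enumerate}
\end{thm}

Neither restriction on $i$ can be removed (Example \ref{e-sharp}).

\subsection{Sketch of the proof}

Let $S$ be affine, let $(X,B)$ be klt, and put $L:=D-K_X$. The proof in \cite{Tan} follows the cohomology of $D$ through a minimal model program, using an explicit description of toric flips. We work instead with the single ring
\[
R=\bigoplus_{a,b\geq 0}H^0(X,\MO_X(aA+bL)),
\]
where $A$ is very ample, and with its ideal $I$ spanned by the terms with $a>0$. There are two things to prove.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The rings $R$ and $R/I$ are finitely generated and Cohen--Macaulay.
\item If $R$ is finitely generated and Cohen--Macaulay, then $H^i(X,\MO_X(D))$ is a direct summand of $\Ext^i_R(I,\omega_R)$.
\end{enumerate}
By (a), the $\Ext$ group in (b) is zero unless $i=0$ or $i=n-\kappa$. The degree $i=0$ is handled by the bigness of $-K_X$.

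Assertion (a) uses global $F$-regularity and does not involve $B$. The module $R^{1/q}$ has a free summand whose rank is a fixed proportion of the total rank. From this we build a singular matrix whose determinant is an equation of integral dependence for a given element of large degree.

Assertion (b) uses the klt condition and does not involve Frobenius. There is an open subset $U\subset\Spec R$, affine over $X$, such that $\MO_X(D)$ is a direct summand of the direct image of $\omega_U$. Let $Y\supset U$ be the normalised graph of $\Spec R\dashrightarrow X$. The klt condition shows that local sections of $\MO_X(D)$, multiplied by elements of $I$, give top forms without poles on $Y$. Hence cohomology classes extend from $U$ to $Y$, and the trace map of $Y\to\Spec R$ carries them to $\Ext^i_R(I,\omega_R)$. Only codimension one points of $Y$ are examined, so no resolution of singularities is needed.

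\begin{rem}
\begin{enumerate}
\item Normal toric varieties are globally $F$-regular \cite[Proposition 2.17]{Tan}. Thus Theorem \ref{t-intro2} contains the positive characteristic case of \cite[Theorems 1.1 and 4.3]{Tan}. With $\delta=0$ it also contains \cite[Theorem 1.2]{Tan} (Remark \ref{r-surface}). For other classes of surfaces, see \cite{ABL22} and \cite[Proposition 5.10]{YZ}.
\item Section \ref{s-rings}, which proves (a), is auxiliary. It is written out in full to keep the paper self-contained, and no priority is claimed for it. Finite generation of this kind is predicted by a conjecture studied by Datta--Schwede--Tucker \cite{DST}. Proposition \ref{p-free} is a graded form of the positivity of the $F$-signature \cite{AL03}, proved along the lines of \cite{PT18}. For the $F$-regularity of multi-section rings that are assumed to be finitely generated, see \cite{Has03} and \cite{GOST15}.
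\item Homogeneous coordinate rings were used to prove toric vanishing theorems in \cite{Mus02}, and canonical modules of multi-section rings are computed in \cite{HK11}. Our use of the trace map resembles the splitting arguments for rational singularities \cite{Kov00}. The extension of classes of a fixed weight from $U$ to $Y$ was suggested by Teleman's quantization theorem \cite{Tel00}.
\end{enumerate}
\end{rem}

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item The base field $k$ is arbitrary unless otherwise stated. A \emph{variety} is a separated integral $k$-scheme of finite type. We follow \cite{Kol13} for singularities of pairs. In particular, klt means that every prime divisor on every normal birational model has positive log discrepancy.
\item For a $\Z$-divisor $M$ on a normal variety $X$, we view $\MO_X(M)$ as a subsheaf of the function field.
\item For a variety $Y$ of dimension $d$, we write $\omega_Y^{\bullet}$ for its dualising complex over $k$ and put $\omega_Y:=\mathcal H^{-d}(\omega_Y^\bullet)$. There is a natural map $\omega_Y\to\omega_Y^\bullet[-d]$, which is an isomorphism if $Y$ is Cohen--Macaulay.
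\item Let $v$ be a discrete valuation of a field containing the function field of $X$, and suppose that $v$ has a centre on $X$. For a Cartier divisor $M$, we let $v(M)$ be the value of a local equation of $M$ at the centre. This extends linearly to $\R$-Cartier divisors.
\item Let $\alpha\colon X\to S$ be projective, let $\eta$ be the generic point of $\alpha(X)$, and let $L$ be a $\Z$-divisor on the normal variety $X$. We set
\[
\kappa(X_\eta,L):=\trdeg_{k(\eta)}\Big(\bigoplus_{b\geq0}H^0(X_\eta,\MO_{X_\eta}(bL))\Big)-1 .
\]
This equals $\dim X_\eta$ if $L$ is the sum of an $\alpha$-big $\R$-Cartier divisor and an effective $\R$-divisor.
\end{enumerate}

\subsection{Globally $F$-regular varieties}

Here $k$ has characteristic $p>0$.

\begin{dfn}[{\cite[Definition 3.1]{SS10}, \cite[Definitions 2.15 and 2.16]{Tan}}]
A normal variety $X$ is \emph{globally $F$-regular} if, for each effective $\Z$-divisor $E$, the natural map $\MO_X\to F^e_*\MO_X(E)$ splits for some $e>0$. It is \emph{globally $F$-regular over $S$} if $S$ is covered by open subsets whose inverse images in $X$ are globally $F$-regular.
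\end{dfn}

Composing with a splitting of Frobenius, one sees that $e$ may be taken arbitrarily large. The property passes to open subsets of $X$.

An $F$-finite noetherian domain $R$ is \emph{strongly $F$-regular} if, for each nonzero $c\in R$, there are a power $q$ of $p$ and an $R$-linear map $R^{1/q}\to R$ sending $c^{1/q}$ to $1$. We use two facts from \cite{HH89} about domains of finite type over an $F$-finite field. A strongly $F$-regular domain is Cohen--Macaulay. A subring that is a direct summand, as a module over itself, of a strongly $F$-regular domain is strongly $F$-regular.

\subsection{Section rings}

\begin{nothing}\label{n-ring}
Let $X$ be a normal variety that is projective over an affine scheme $S$ of finite type over $k$. Let $A$ be a Cartier divisor that is very ample over $S$, and let $L$ be any $\Z$-divisor. Write $K$ for the function field of $X$ and put $\wK:=K(t_1,t_2)$. For $m=(m_1,m_2)\in\Z^2$, put $M_m:=m_1A+m_2L$ and $t^m:=t_1^{m_1}t_2^{m_2}$. We define
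\[
R:=\bigoplus_{m\in\Z_{\geq0}^2}H^0(X,\MO_X(M_m))\,t^m\subset\wK,
\]
and we let $I\subset R$ be the sum of the terms with $m_1>0$. Then
\[
R/I\simeq\bigoplus_{b\geq0}H^0(X,\MO_X(bL))\,t_2^b,
\]
and the right hand side is both a subring and a direct summand of $R$.

We call $m$ the \emph{bidegree} and $m_1+m_2$ the \emph{degree}. The part $R_\ell$ of degree $\ell$ is a finite module over $R_0=H^0(X,\MO_X)$, and $R_0$ is of finite type over $k$. The domain $R$ is normal, being the ring of functions on a rank two vector bundle over the regular locus of $X$.

For nonzero $s\in H^0(X,\MO_X(A))$, the locus $X_s$ where $s$ generates $\MO_X(A)$ is affine, and
\[
R[(st_1)^{-1}]=\bigoplus_{m\in\Z\times\Z_{\geq0}}H^0(X_s,\MO_X(M_m))\,t^m .
\]
Hence $R$ has fraction field $\wK$, and
\[
U:=\Spec_X\bigoplus_{m\in\Z\times\Z_{\geq0}}\MO_X(M_m)\,t^m
\]
is an open subscheme of $\Spec R$ on which $I$ is the unit ideal.
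\end{nothing}

\subsection{Divisorial valuations}\label{ss-val}

Keep the notation of (\ref{n-ring}). Fix a nonzero rational section $\theta$ of $\omega_X$, and use it to define $K_{X'}$ for all normal varieties $X'$ with function field $K$. Likewise, use the rational section
\[
\Theta:=\theta\otimes\Big(\frac{dt_1}{t_1}\wedge\frac{dt_2}{t_2}\Big)
\]
of $\omega_{X\times\mathbb G_m^2}$ to define $K_Y$ for all normal varieties $Y$ with function field $\wK$. We identify $\omega_Y$ with $\MO_Y(K_Y)\subset\wK$.

If $v$ is the valuation of a prime divisor $P$ on such a $Y$, we put
\[
\lambda(v):=1+(\text{the coefficient of $P$ in $K_Y$}).
\]
This integer depends only on $v$. An element $y\in\wK$ is a section of $\omega_Y$ at the generic point of $P$ if and only if $v(y)+\lambda(v)>0$. We define $\lambda(w)$ for divisorial valuations $w$ of $K$ in the same way. Thus $\lambda(w)-w(K_X+B)$ is the log discrepancy of $w$ for a pair $(X,B)$.

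\begin{lem}\label{l-discrep}
Let $v$ be a divisorial valuation of $\wK$ with a centre on $X$.
\begin{enumerate}
\item If $v|_K$ is trivial and $v(t_1),v(t_2)\geq0$, then $\lambda(v)+v(t_1t_2)>0$.
\item If $v|_K$ is nontrivial and a pair $(X,B)$ is klt near the centre of $v$, then $\lambda(v)>v(K_X+B)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use that a regular scheme is klt, and that it forms a log canonical pair with any reduced simple normal crossing divisor \cite[Corollary 2.11]{Kol13}.

In (1), $v$ has a centre on $\Spec K[t_1,t_2]$, where the divisor of $\Theta$ is $-\operatorname{div}(t_1t_2)$. So $\lambda(v)+v(t_1t_2)$ is the log discrepancy of $v$ over this regular scheme, and it is positive.

In (2), write $v|_K=cw$, where $c$ is a positive integer and $w$ has value group $\Z$. The residue field of $v$ has transcendence degree $\dim X+1$ over $k$, and at most $2$ over the residue field of $w$. Hence the valuation ring of $w$ contains $\dim X-1$ elements with algebraically independent residues. Let $X'\to X$ be the normalised graph of the map $X\dashrightarrow(\PP^1)^{\dim X-1}$ that they define. The centre of $w$ on $X'$ is a prime divisor $E$, so $w=\operatorname{ord}_E$.

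Shrink $X'$ around the generic point of $E$ so that $X'$ and $E$ are regular and $K_{X'}=(\lambda(w)-1)E$. The valuation $v$ has a centre on $P:=X'\times\PP^1\times\PP^1$. Let $E_P$ be the pullback of $E$ to $P$, and let $\partial$ be the sum of the four divisors $t_i=0$ and $t_i=\infty$. Then $K_P+E_P+\partial=\lambda(w)E_P$. Since $(P,E_P+\partial)$ is log canonical, $\lambda(v)\geq c\lambda(w)$. The klt assumption gives $c\lambda(w)>c\,w(K_X+B)=v(K_X+B)$.
\end{proof}

\section{Section rings of globally $F$-regular varieties}\label{s-rings}

The goal of this section is Theorem \ref{t-CM}. We use the notation of (\ref{n-ring}), and we assume that $k$ has characteristic $p>0$ and that $X$ is globally $F$-regular. Up to and including Proposition \ref{p-fg}, we also assume that $k$ is $F$-finite. The letters $q,q_0,Q$ denote powers of $p$. We grade $R^{1/q}$ so that $f^{1/q}$ has $1/q$ times the (bi)degree of $f$.

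\begin{nothing}\label{n-maps}
Put $G:=K[t_1^{\pm1},t_2^{\pm1}]$. For a $K$-linear map $\sigma\colon K^{1/q}\to K$ and $\mu\in\Z^2$, define $\sigma_\mu\colon G^{1/q}\to G$ by
\[
\sigma_\mu(f^{1/q}t^{m/q}):=
\begin{cases}
\sigma(f^{1/q})\,t^{m'}&\text{if $m=\mu+qm'$ with $m'\in\Z^2$},\\
0&\text{if $m\notin\mu+q\Z^2$},
\end{cases}
\]
where $f\in K$. The maps $\sigma_\mu$ are exactly the $G$-linear maps of bidegree $-\mu/q$. If $E$ is a $\Z$-divisor with $\sigma(\MO_X(M_\mu)^{1/q})\subset\MO_X(E)$, then
\begin{equation}\label{e-twist}
\sigma\big(\MO_X(M_{\mu+qm'})^{1/q}\big)\subset\MO_X(E+M_{m'})\qquad\text{for all }m'\in\Z^2.
\end{equation}
Indeed, this can be checked at points of codimension one, where $M_{m'}$ is principal.
\end{nothing}

\begin{lem}\label{l-split}
For each nonzero $c\in R$, there are $q$ and a bihomogeneous $R$-linear map $\varphi\colon R^{1/q}\to R$ with $\varphi(c^{1/q})=1$.
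\end{lem}

\begin{proof}
Let $st^\mu$ be a nonzero bihomogeneous component of $c$. The divisor $E:=\operatorname{div}(s)+M_\mu$ is effective. Hence there is a $K$-linear map $\tau\colon K^{1/q}\to K$ with $\tau(1)=1$ and $\tau(\MO_X(E)^{1/q})\subset\MO_X$. We take $q$ larger than both coordinates of every bidegree occurring in $c$.

Put $\sigma(y):=\tau(s^{-1/q}y)$ and $\varphi:=\sigma_\mu$. Then $\sigma(\MO_X(M_\mu)^{1/q})\subset\MO_X$. By the choice of $q$, if $\mu+qm'\in\Z^2_{\geq0}$, then $m'\in\Z^2_{\geq0}$. So (\ref{e-twist}) gives $\varphi(R^{1/q})\subset R$. Finally, $\varphi$ sends $(st^\mu)^{1/q}$ to $1$. It kills the $q$-th roots of the other components of $c$, because the bidegrees of those components are not congruent to $\mu$ modulo $q$.
\end{proof}

The $F$-finite field $\wK$ is generated by bihomogeneous elements of $R$, so we can choose a $p$-basis $x_1,\dots,x_r$ of $\wK$ over $\wK^p$ among them. For each $q$, the monomials
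\[
x^{\beta/q}:=x_1^{\beta_1/q}\cdots x_r^{\beta_r/q},\qquad\beta\in\{0,\dots,q-1\}^r,
\]
form a basis of $\wK^{1/q}$ over $\wK$. They also form a basis of $G^{1/q}$ over $G$. Indeed, the quotient of $G^{1/q}$ by their span is a bigraded torsion $G$-module, and bigraded $G$-modules are free.

\begin{lem}\label{l-denominator}
There is a nonzero bihomogeneous $c\in R$ such that
\[
cR^{1/q}\subset\bigoplus_\beta R\,x^{\beta/q}\qquad\text{for all }q.
\]
\end{lem}

\begin{proof}
First let $q=p$. Each of the finitely many coordinate functions $G^{1/p}\to G$ of our basis has the form $\sigma_\mu$ with $\mu\in\Z_{\geq0}^2$. The sheaves $\MO_X(M_\mu)^{1/p}$ are coherent, so there is one effective divisor $E$ with $\sigma(\MO_X(M_\mu)^{1/p})\subset\MO_X(E)$ for all these pairs $(\sigma,\mu)$. Since $A$ is ample, we can find $\nu\in\Z^2$, coordinatewise at least as large as all the $\mu$, and a nonzero $s\in H^0(X,\MO_X(M_\nu-E))$. Put $c_1:=st^\nu\in R$. By (\ref{e-twist}), each $c_1\sigma_\mu$ maps $R^{1/p}$ into $R$. This says that
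\[
c_1R^{1/p}\subset\bigoplus_\beta R\,x^{\beta/p}.
\]
Taking roots of this inclusion and using induction on $e$, we get
\[
c_1^{1+1/p+\dots+1/p^{e-1}}R^{1/p^e}\subset\bigoplus_\beta R\,x^{\beta/p^e}.
\]
The exponent of $c_1$ is less than $2$, so $c:=c_1^2$ works.
\end{proof}

\begin{prop}\label{p-free}
There are positive integers $J$ and $C$ with the following property. For arbitrarily large $Q$, there are a finite set $\mathcal B$, homogeneous elements $b_\beta\in R^{1/Q}$ and $R$-linear maps $\psi_\beta\colon R^{1/Q}\to R$, indexed by $\beta\in\mathcal B$, such that
\begin{enumerate}
\item $[\wK^{1/Q}:\wK]=J\cdot|\mathcal B|$,
\item $\psi_\beta(b_\beta)=1$, and $\psi_\beta(b_\gamma)=0$ for $\gamma\neq\beta$, and
\item $0\leq\deg b_\beta<C$, and $\psi_\beta$ is homogeneous of degree $-\deg b_\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $c$ as in Lemma \ref{l-denominator}. By Lemma \ref{l-split}, there is a bihomogeneous $\varphi\colon R^{1/q_0}\to R$ with $\varphi(c^{1/q_0})=1$. Put $J:=q_0^r$ and $C:=1+\sum_i\deg x_i$.

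For any $q$, let $Q:=qq_0$ and $\mathcal B:=\{0,\dots,q-1\}^r$. Then (1) holds. Let $\chi_\beta\colon R^{1/q}\to R$ be $c$ times the coordinate function of $x^{\beta/q}$. Define
\[
b_\beta:=x^{\beta/Q},\qquad \psi_\beta(y):=\varphi\big(\chi_\beta(y^{q_0})^{1/q_0}\big)\quad\text{for }y\in R^{1/Q}.
\]
The map $\psi_\beta$ is $R$-linear and homogeneous. As $\chi_\beta(x^{\gamma/q})$ equals $c$ for $\gamma=\beta$ and $0$ otherwise, (2) holds. The equality $\psi_\beta(b_\beta)=1$ determines the degree of $\psi_\beta$, and (3) follows.
\end{proof}

\begin{prop}\label{p-fg}
The $k$-algebra $R$ is finitely generated.
\end{prop}

\begin{proof}
Let $J$ and $C$ be as in Proposition \ref{p-free}, and put $\ell_0:=J(C+1)+C$. Let $\ell>\ell_0$, let $f\in R_\ell$ be nonzero, and put $R':=R_0[R_1,\dots,R_{\ell-1}]$. We claim that $f$ is integral over $R'$.

Apply Proposition \ref{p-free} with $Q\geq\ell$, and extend each $\psi_\beta$ to a $\wK$-linear form on $\wK^{1/Q}$. Since $\ell/Q\leq1$, there is a positive integer $j$ such that $u:=f^{j/Q}$ satisfies
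\[
C\leq\deg u\leq C+1 .
\]
Consider the square matrix $\Psi$, with rows and columns indexed by $\{0,\dots,J\}\times\mathcal B$, whose entries are
\[
\Psi_{(a,\beta),(a',\gamma)}:=\psi_\beta(u^{a'-a}b_\gamma)\in\wK .
\]
It records the values of the linear forms $y\mapsto\psi_\beta(u^{-a}y)$ on the vectors $u^{a'}b_\gamma$. Its size $(J+1)|\mathcal B|$ exceeds $\dim_{\wK}\wK^{1/Q}$, and therefore $\det\Psi=0$.

We now examine the entries, using $|\deg b_\gamma-\deg b_\beta|<C$.
\begin{itemize}
\item The blocks with $a'=a$ are identity matrices.
\item If $a'>a$, the entry is zero or a homogeneous element of $R$ of degree
\[
(a'-a)\deg u+\deg b_\gamma-\deg b_\beta .
\]
This number lies strictly between $0$ and $\ell_0$.
\item If $a'<a$, then $fu^{a'-a}$ is a power of $f^{1/Q}$ with positive exponent, because $(a-a')\deg u<\ell$. Hence $f$ times the entry is zero or a homogeneous element of $R$ of degree
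\[
\ell-(a-a')\deg u+\deg b_\gamma-\deg b_\beta .
\]
This number lies strictly between $\ell-\ell_0$ and $\ell$.
\end{itemize}
Thus $\Psi$ has entries in the graded ring $R'[f^{-1}]$, and it is the identity modulo the ideal generated by the positive degree part $R'_+$ of $R'$. From $\det\Psi=0$ we get $1\in R'_+\cdot R'[f^{-1}]$. The degree zero part of such a relation has the form
\[
1=c_1f^{-1}+\dots+c_hf^{-h},\qquad c_i\in R'_{i\ell}.
\]
Multiplying by $f^h$ proves the claim.

By induction on $\ell$, the ring $R$ is integral over the finitely generated $k$-algebra $R'':=R_0[R_1,\dots,R_{\ell_0}]$. The field $\wK$ is then algebraic and finitely generated, hence finite, over the fraction field of $R''$. So the integral closure of $R''$ in $\wK$ is a finite $R''$-module, and so is its submodule $R$.
\end{proof}

We now allow $k$ to be any field of characteristic $p$.

\begin{thm}\label{t-CM}
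In the situation of {\rm(\ref{n-ring})}, suppose that $X$ is globally $F$-regular.
\begin{enumerate}
\item The $k$-algebras $R$ and $R/I$ are finitely generated and Cohen--Macaulay.
\item There is an integer $m>0$ with $H^0(X,\MO_X(-mK_X-A))\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $k$ is $F$-finite. By Proposition \ref{p-fg} and Lemma \ref{l-split}, $R$ is finitely generated and strongly $F$-regular. The ring $R/I$ is both a quotient and a direct summand of $R$, so it has the same two properties. This gives (1).

For (2), choose an effective $A'\sim A$. A splitting of $\MO_X\to F^e_*\MO_X(A')$ is a nonzero element of
\[
\Hom(F^e_*\MO_X(A'),\MO_X)\simeq H^0(X,\MO_X((1-p^e)K_X-A')),
\]
where the isomorphism is duality for the finite morphism $F^e$.

In general, choose a subfield $k_0\subset k$, finitely generated over $\mathbb F_p$, over which $X\to S$, the very ample divisor $A$ and the prime components of $L$ are defined. Let $X_0\to S_0$ be the model and let $\rho\colon X\to X_0$ be the projection. By faithfully flat descent, $X_0$ is a normal variety.

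A $k_0$-linear retraction $k\to k_0$ gives a retraction $\rho_*\MO_X\to\MO_{X_0}$. For an effective divisor $E_0$ on $X_0$, a splitting on $X$ along $\rho^*E_0$ then gives the splitting
\[
F^e_*\MO_{X_0}(E_0)\to\rho_*F^e_*\MO_X(\rho^*E_0)\to\rho_*\MO_X\to\MO_{X_0}.
\]
So $X_0$ is globally $F$-regular, and (1) and (2) hold for $X_0$. Divisorial sheaves, the canonical sheaf and global sections commute with the base change from $k_0$ to $k$. An algebra of finite type stays Cohen--Macaulay under extension of the base field. Hence (1) and (2) hold for $X$.
\end{proof}

\section{Vanishing theorems for globally $F$-regular varieties}

We first prove a vanishing criterion that holds over any field (Theorem \ref{t-criterion}). The main theorem (Theorem \ref{t-main}) follows by combining it with Theorem \ref{t-CM}. Nefness enters through the next lemma.

\begin{lem}\label{l-nef}
In the situation of {\rm(\ref{n-ring})}, let $N$ be an $\R$-Cartier divisor that is nef over $S$ and satisfies $N\leq L$.
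\begin{enumerate}
\item If $v$ is a discrete valuation of $\wK$ that is nonnegative on $R$ and has a centre on $X$, then $v(t_1)\geq v(A)$ and $v(t_2)\geq v(N)$.
\item If $R$ is finitely generated, then $H^0(X,\MO_X(bL))\neq0$ for some $b>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $X$ is quasi-projective, we can write $N=\sum_in_iC_i$ with $n_i\in\R$ and effective Cartier divisors $C_i$. Fix a rational number $\epsilon>0$. Let $N':=\sum_in_i'C_i$, where $n_i'\leq n_i$ are rational numbers so close to $n_i$ that $\epsilon A+N'$ is ample. For sufficiently divisible $m$, the sheaf $\MO_X(m(\epsilon A+N'))$ is invertible and globally generated. As $N'\leq L$, each of its global sections $s$ gives an element $st_1^{m\epsilon}t_2^m\in R$.

For (1), choose $s$ generating this sheaf at the centre of $v$. Then $v(s)=-m\,v(\epsilon A+N')$, so that
\[
\epsilon v(t_1)+v(t_2)\geq\epsilon v(A)+v(N').
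\]
Letting $n_i'\to n_i$ and then $\epsilon\to0$ gives $v(t_2)\geq v(N)$. A global section generating $\MO_X(A)$ at the centre gives $v(t_1)\geq v(A)$ in the same way.

For (2), the cone spanned by the bidegrees occurring in $R$ contains $(\epsilon,1)$ for all rational $\epsilon>0$. It is finitely generated, so it also contains $(0,1)$. As it lies in the first quadrant, some bidegree $(0,b)$ with $b>0$ occurs.
\end{proof}

\begin{thm}\label{t-criterion}
Let $\alpha\colon X\to S$ be a projective morphism from a normal variety to an affine scheme of finite type over $k$. Let $B$ be an effective $\R$-divisor with $K_X+B$ $\R$-Cartier. Let $W\subset X$ be a closed subset, with fibres over $S$ of dimension at most $\delta$, such that $(X,B)$ is klt on $X\setminus W$. Let $D$ be a $\Q$-Cartier $\Z$-divisor such that $N:=D-(K_X+B)$ is $\alpha$-nef.

Put $L:=D-K_X$, $n:=\dim X_\eta$ and $\kappa:=\kappa(X_\eta,L)$. Suppose that, for some very ample $A$, the rings $R$ and $R/I$ of {\rm(\ref{n-ring})} are finitely generated and Cohen--Macaulay. Then
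\[
H^i(X,\MO_X(D))=0\qquad\text{for all $i>\max\{0,\delta\}$ with $i\neq n-\kappa$}.
\]
\end{thm}

\begin{proof}
We use the canonical divisors fixed in Subsection \ref{ss-val}. Put $Z:=\Spec R$ and $d:=\dim Z=\dim X+2$. Let $g_U\colon U\to X$ be the affine morphism of (\ref{n-ring}), and let $Y$ be the normalisation of the closure of its graph in $Z\times_SX$. We obtain morphisms
\[
Z\xleftarrow{\ \pi\ }Y\xrightarrow{\ g\ }X .
\]
The morphism $\pi$ is projective and birational. It is an isomorphism over $U$, because $U$ is normal and the graph is closed in $U\times_SX$. We regard $U$ as an open subset of both $Y$ and $Z$.

Define
\[
\mathcal G:=\sHom_{\MO_Y}(I\MO_Y,\omega_Y)\subset\wK,\qquad
\mathcal J:=\MO_X(D)\cap t_2^{-1}g_*\mathcal G .
\]
Then $\mathcal G|_U=\omega_U$. The sheaf $\mathcal J$ is the intersection of two quasi-coherent subsheaves of the constant sheaf $\wK$ on $X$, so it is a coherent subsheaf of $\MO_X(D)$. The rest of the proof has three steps.

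\begin{step}\label{s1}
The support of $\MO_X(D)/\mathcal J$ is contained in $W$.
\end{step}

\begin{proof}[Proof of Step \ref{s1}]
Let $V\subset X\setminus W$ be open and let $h\in H^0(V,\MO_X(D))$ be nonzero. We must show that $ht_2y\in H^0(g^{-1}(V),\omega_Y)$ for every nonzero bihomogeneous element $y=st_1^at_2^b$ of $I$. Here $a\geq1$ and $b\geq0$. Equivalently, we need
\begin{equation}\label{e-goal}
v(ht_2y)+\lambda(v)>0
\end{equation}
for the valuation $v$ of each prime divisor on $g^{-1}(V)$. Such a $v$ is nonnegative on $R$ and has a centre on $V$. Since $N=L-B\leq L$, Lemma \ref{l-nef}(1) applies to it.

Suppose that $v|_K$ is trivial. Then $v(h)=v(s)=0$, and Lemma \ref{l-nef}(1) gives $v(t_1),v(t_2)\geq0$. Hence $v(ht_2y)\geq v(t_1t_2)$, and (\ref{e-goal}) follows from Lemma \ref{l-discrep}(1).

Suppose that $v|_K$ is nontrivial. We have $v(y)\geq0$ and $v(h)\geq-v(D)$. By Lemma \ref{l-nef}(1) and Lemma \ref{l-discrep}(2),
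\[
v(ht_2y)+\lambda(v)>-v(D)+v(N)+v(K_X+B)=0 .
\]
So (\ref{e-goal}) holds in both cases.
\end{proof}

\begin{step}\label{s2}
For each $i$, the natural map $H^i(X,\mathcal J)\to H^i(X,\MO_X(D))$ factors through $\Ext^i_R(I,\omega_R)$.
\end{step}

\begin{proof}[Proof of Step \ref{s2}]
Let $V$ be a regular open subset of $X$ on which $A=\operatorname{div}(z_1)$ and $L=\operatorname{div}(z_2)$. Then $g_U^{-1}(V)=V\times\mathbb G_m\times\mathbb A^1$, with fibre coordinates $t_1/z_1$ and $t_2/z_2$. On it, the divisor of $\Theta$ is $g_U^*K_X-\{t_2/z_2=0\}$. Therefore, over the regular locus of $X$,
\[
(g_U)_*\omega_U=\bigoplus_{a\in\Z,\ b\geq1}\MO_X(K_X+aA+bL)\,t_1^at_2^b .
\]
Since $K_X+L=D$ and $\MO_X(D)$ is reflexive, taking the coefficient of $t_1^0t_2^1$ defines a map $\varpi\colon(g_U)_*\omega_U\to\MO_X(D)$ on all of $X$. The composite
\[
\mathcal J\xrightarrow{\ \cdot t_2\ }g_*\mathcal G\longrightarrow(g_U)_*\omega_U\xrightarrow{\ \varpi\ }\MO_X(D)
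\]
is the inclusion. As $g_U$ is affine, $H^i(U,\omega_U)=H^i(X,(g_U)_*\omega_U)$. Hence the map in the statement is the composite
\begin{equation}\label{e-composite}
H^i(X,\mathcal J)\to H^i(Y,\mathcal G)\to H^i(U,\omega_U)\to H^i(X,\MO_X(D)),
\end{equation}
whose middle arrow is restriction.

Since $\pi$ is proper and $Z$ is Cohen--Macaulay, the trace map of Grothendieck duality gives
\[
R\pi_*\omega_Y\to R\pi_*\omega_Y^\bullet[-d]\to\omega_Z^\bullet[-d]\simeq\omega_Z .
\]
Combining it with the natural map $\mathbf L\pi^*I\to I\MO_Y$ and adjunction, we obtain morphisms in the derived category of $Z$:
\begin{align*}
R\pi_*\mathcal G&\to R\pi_*R\sHom(\mathbf L\pi^*I,\omega_Y)\\
&\simeq R\sHom(I,R\pi_*\omega_Y)\to R\sHom(I,\omega_Z).
\end{align*}
They are all isomorphisms over $U$, where $\pi$ is an isomorphism and $I$ is the unit ideal. Thus the middle arrow of (\ref{e-composite}) factors through $H^i(Z,R\sHom(I,\omega_Z))$. This group is $\Ext^i_R(I,\omega_R)$, because $Z$ is affine.
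\end{proof}

\begin{step}\label{s3}
We have $\Ext^i_R(I,\omega_R)=0$ for all $i>0$ with $i\neq n-\kappa$.
\end{step}

\begin{proof}[Proof of Step \ref{s3}]
For $i>0$, we have $\Ext^i_R(I,\omega_R)\simeq\Ext^{i+1}_R(R/I,\omega_R)$. Both $R$ and $R/I$ are Cohen--Macaulay domains of finite type over $k$. So this module is zero unless $i+1=\dim R-\dim R/I$ \cite[Theorem 3.3.10]{BH98}. Computing transcendence degrees gives
\[
\dim R=\dim\alpha(X)+n+2,\qquad\dim R/I=\dim\alpha(X)+\kappa+1 .
\]
The difference is $n-\kappa+1$.
\end{proof}

Now let $i>\max\{0,\delta\}$ with $i\neq n-\kappa$. By Steps \ref{s2} and \ref{s3}, $H^i(X,\MO_X(D))$ injects into $H^i(X,\MO_X(D)/\mathcal J)$. By Step \ref{s1}, the support of $\MO_X(D)/\mathcal J$ is proper over the affine scheme $S$ with fibres of dimension less than $i$. Hence the latter group is zero.
\end{proof}

\begin{thm}\label{t-main}
Let $k$ have characteristic $p>0$. Let $\alpha\colon X\to S$ be a projective morphism from a normal variety to a scheme of finite type over $k$, with $X$ globally $F$-regular over $S$. Let $B$ be an effective $\R$-divisor with $K_X+B$ $\R$-Cartier. Suppose that $(X,B)$ is klt outside a closed subset $W$ whose fibres over $S$ have dimension at most $\delta$, where $\delta=-1$ is allowed if $W=\emptyset$. Let $D$ be a $\Q$-Cartier $\Z$-divisor such that $D-(K_X+B)$ is $\alpha$-nef.

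Put $n:=\dim X_\eta$ and $\kappa:=\kappa(X_\eta,D-K_X)$. Then $\kappa\geq0$, and
\[
R^i\alpha_*\MO_X(D)=0\qquad\text{for all $i>\delta$ with $i\neq n-\kappa$}.
\]
\end{thm}

\begin{proof}
The statement is local on $S$, so we take $S$ affine and $X$ globally $F$-regular. Choose a very ample $A$ and put $L:=D-K_X$. By Theorem \ref{t-CM}(1), the rings $R$ and $R/I$ are finitely generated and Cohen--Macaulay. Lemma \ref{l-nef}(2) gives $\kappa\geq0$, and Theorem \ref{t-criterion} gives the required vanishing for $i>0$.

It remains to show that $H^0(X,\MO_X(D))\neq0$ implies $\kappa=n$. Take $m$ as in Theorem \ref{t-CM}(2). If $H^0(X,\MO_X(D))\neq0$, then
\[
mL-A=mD+(-mK_X-A)
\]
is linearly equivalent to an effective divisor. Hence $\kappa=n$.
\end{proof}

\begin{cor}\label{c-main}
Let $\alpha\colon X\to S$ be as in Theorem \ref{t-main}. Let $B$ be an effective $\R$-divisor with $K_X+B$ $\R$-Cartier, such that $(X,B)$ is klt outside a closed subset that is finite over $S$ (possibly empty). Let $D$ be a $\Q$-Cartier $\Z$-divisor satisfying (1) or (2) below.
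\begin{enumerate}
\item $D\sim_\R K_X+B$, and $B\geq B'$ for some $\alpha$-big $\R$-Cartier divisor $B'$.
\item $D-(K_X+B)$ is $\alpha$-nef and $\alpha$-big.
\end{enumerate}
Then $R^i\alpha_*\MO_X(D)=0$ for all $i>0$.
\end{cor}

\begin{proof}
In both cases $N:=D-(K_X+B)$ is $\alpha$-nef. Write $D-K_X$ as $(N+B')+(B-B')$ in case (1), and as $N+B$ in case (2). Each is the sum of an $\alpha$-big $\R$-Cartier divisor and an effective divisor, so $\kappa=n$. Now apply Theorem \ref{t-main} with $\delta=0$.
\end{proof}

\begin{rem}\label{r-surface}
Let $X$ be a surface that is proper and globally $F$-regular over $S$. Then $X$ is $\Q$-factorial and projective over $S$ (see the proof of \cite[Theorem 3.5]{Tan}). If the coefficients of $B$ lie in $[0,1)$, then $(X,B)$ is klt outside finitely many points. So Corollary \ref{c-main}(2) recovers \cite[Theorem 1.2]{Tan}.
\end{rem}

\begin{ex}\label{e-sharp}
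Both conditions on $i$ in Theorem \ref{t-main} are needed, even for smooth toric varieties.

(1) Let $X=\PP^{n-\kappa}\times\PP^\kappa$, $S=\Spec k$, $B=0$ and $\MO_X(D)=\operatorname{pr}_1^*\omega_{\PP^{n-\kappa}}$. Then $D-K_X$ is nef of Iitaka dimension $\kappa$, and $H^{n-\kappa}(X,\MO_X(D))\neq0$.

(2) Let $k$ be infinite and $\delta\geq1$. Let $X$ be the total space of $\MO_{\PP^\delta}(-1)^{\oplus2}$, and let $\alpha\colon X\to S$ be the contraction of the zero section $W\simeq\PP^\delta$, so that $S$ is the affine cone over $\PP^\delta\times\PP^1$. Here $n=\kappa=0$. Let $H$ be the pullback of a hyperplane of $\PP^\delta$. The two fibre coordinates $y_1,y_2$ are sections of $\MO_X(-H)$. For distinct $c_1,\dots,c_4\in k$, put
\[
B:=\frac12\sum_{j=1}^4\{y_1=c_jy_2\},\qquad D:=K_X-2H\sim-(\delta+1)H .
\]
The components of $B$ are smooth, and they are pairwise disjoint outside $W$. So $(X,B)$ is klt outside $W$. We have $D\sim_\Q K_X+B$, while $H^\delta(X,\MO_X(D))$ contains the nonzero summand $H^\delta(\PP^\delta,\MO_{\PP^\delta}(-\delta-1))$. In particular, Remark \ref{r-surface} has no analogue in dimension at least three.
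\end{ex}

\end{document}
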